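\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\rk}{rk}

\title[A monomial identity by descents]{An elementary proof of a monomial identity for parabolic Kazhdan-Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gurevich proved that certain parabolic Kazhdan-Lusztig polynomials, attached to the subgroup $S_m\times\cdots\times S_m$ of a symmetric group, are explicit powers of $q$. His argument passes through quantum groups and the Lapid-M\'inguez criterion for square-irreducibility.

We give a short combinatorial proof. It uses only the Kazhdan-Lusztig recursion and the classical count of transpositions at a smooth point of a Schubert variety.

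The proof also removes a pattern avoidance hypothesis from the theorem, as predicted by a conjecture of Lapid.
\end{abstract}

\maketitle

\section{Introduction}

Deodhar \cite{Deo87} attached parabolic Kazhdan-Lusztig polynomials to pairs of cosets of a standard parabolic subgroup in a Coxeter group. Those of type $q$, denoted $\hat P^q$, are alternating sums of ordinary Kazhdan-Lusztig polynomials. Such a sum can be very simple even when its terms are out of reach.

Consider the subgroup $W_m=S_m\times\cdots\times S_m$ of $S_{mk}$. A permutation $\sigma\in S_k$ permutes the $k$ blocks and so defines a coset $r_m(\sigma)\in S_{mk}/W_m$. One part of a conjecture of Lapid \cite[Conjecture 1.1]{Lap-conj} predicts that
\begin{equation}\label{eq-main}
\hat P^q_{r_m(\sigma),r_m(\omega)}=q^{\binom m2(\ell(\omega)-\ell(\sigma))}
\end{equation}
whenever the ordinary polynomial $P_{\sigma,\omega}$ equals $1$.

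Gurevich \cite{Gur} proved \eqref{eq-main} under the stronger assumption that $P_{\sigma_0,\omega}=1$ for some $213$-avoiding $\sigma_0\le\sigma$. Under the same assumption, Lapid and M\'inguez \cite{LM} had obtained the identity at $q=1$ from their characterization of the square-irreducible representations of $p$-adic general linear groups with regular parameters. The proof in \cite{Gur} lifts that characterization to the dual canonical basis of $U_v(\mathfrak{sl}_\infty)^+$, and then identifies coefficients by means of the intersection cohomology of graded nilpotent orbits. We know of no other earlier proof.

In this note we prove \eqref{eq-main} whenever $P_{\sigma,\omega}=1$ (Theorem \ref{main-thm}), with none of these tools. The argument is an induction that uses two moves, each at a simple reflection $s$ with $\omega s<\omega$. If $\sigma s>\sigma$, then replacing $\sigma$ by $\sigma s$ divides the parabolic polynomial by $q^{\binom m2}$ (Proposition \ref{prop-one}). The exponent is the number of adjacent exchanges needed to interleave two blocks of size $m$. If $\sigma\not\le\omega s$, then replacing $(\sigma,\omega)$ by $(\sigma s,\omega s)$ leaves the polynomial unchanged (Proposition \ref{prop-both}). Finally, one of the two moves is always available when $\sigma<\omega$ and $P_{\sigma,\omega}=1$ (Proposition \ref{prop-exists}).

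The first move holds with no assumption on $P_{\sigma,\omega}$, and is part (3) of Lapid's conjecture. Our proof of it adapts the star operations of Kazhdan and Lusztig \cite[\S4]{KL}. The second move was observed in \cite[Remark 1.2(5)]{Lap-conj}, and we include a proof. A dichotomy of the same shape as Proposition \ref{prop-exists}, with the inverse Kazhdan-Lusztig polynomial in place of $P$, was conjectured for simply-laced Weyl groups by Bump and Nakasuji \cite[Conjecture 2]{BN}, for use in a similar induction.

Our treatment of rank functions follows \cite{BW,Lap-tight}. Lemma \ref{lem-free} is a counting version of an injection due to Gasharov \cite{Gas}. Its first part also follows from Lapid's tightness theorem \cite{Lap-tight}, which we do not use.

\section{Type $A$ preliminaries}

\subsection{Permutations and Kazhdan-Lusztig polynomials}

We write $y\in S_n$ as the word $y(1)\cdots y(n)$, with length $\ell(y)$ and sign $\epsilon(y)$. Right multiplication by $s_i=(i\ i{+}1)$ exchanges the entries in positions $i,i+1$, while left multiplication acts on values. The Bruhat order is denoted by $\le$, and $P_{y,z}=0$ when $y\not\le z$. For $y<z$, let $\mu(y,z)$ be the coefficient of $q^{(\ell(z)-\ell(y)-1)/2}$ in $P_{y,z}$.

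The next two classical statements contain what we need about these polynomials.

\begin{proposition}[{\cite[\S\S2.2--2.3]{KL}}]\label{prop-kl}
Let $y,z\in S_n$, and let $s$ be a simple reflection with $zs<z$.
\begin{enumerate}
\item $P_{y,z}=P_{ys,z}$.
\item If $y<z$, $\mu(y,z)\ne0$ and $ys>y$, then $y=zs$.
\item Set $e=1$ if $ys<y$, and $e=0$ otherwise. Then
\[
P_{y,z}=q^{1-e}P_{ys,zs}+q^eP_{y,zs}-\sum_{v<zs,\ vs<v}\mu(v,zs)\,q^{(\ell(z)-\ell(v))/2}P_{y,v}\;.
\]
In particular, $P_{y,z}=P_{ys,zs}$ if $ys<y$ and $y\not\le zs$.
\end{enumerate}
\end{proposition}

\begin{proposition}[\cite{Deo85,Car}]\label{prop-cp}
Suppose that $P_{\sigma,\omega}=1$. Then $P_{\tau,\omega}=1$ for all $\sigma\le\tau\le\omega$, and exactly $\ell(\omega)-\ell(\sigma)$ transpositions $t$ satisfy $\sigma<\sigma t\le\omega$.
\end{proposition}

\subsection{Replicated permutations}

Fix $m\ge1$ and put $n=mk$. The \emph{colour} of $a\in\{1,\ldots,n\}$ is $\lceil a/m\rceil$, so that $W_m$ is the group of colour-preserving permutations. For $\sigma\in S_k$, define $\tilde\sigma\in S_n$ by
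\[
\tilde\sigma(m(i-1)+h)=m(\sigma(i)-1)+h,\qquad 1\le i\le k,\quad 1\le h\le m\;.
\]
This is the shortest element of the coset $r_m(\sigma)=\tilde\sigma W_m$. For $\sigma\le\omega$, Deodhar's formula \cite{Deo87}, which the reader may take as a definition, is
\[
\hat P^q_{r_m(\sigma),r_m(\omega)}=\sum_{u\in W_m}\epsilon(u)P_{\tilde\sigma u,\tilde\omega}\;.
\]
We abbreviate this sum to $\hat P_{\sigma,\omega}$. Note that $\hat P_{\omega,\omega}=1$.

It will help to allow arbitrary elements of $S_n$. For $y,z\in S_n$, put
\[
F_z(y)=\sum_{u\in W_m}\epsilon(u)P_{uy,z}\;.
\]
Since $\tilde\sigma$ normalizes $W_m$, we have $\hat P_{\sigma,\omega}=F_{\tilde\omega}(\tilde\sigma)$.

\subsection{Rank functions and boxes}\label{sec-boxes}

The \emph{points} of a permutation $y$ are the pairs $(i,y(i))$. Its rank function is $\rk_y(i,j)=\#\{l\le i: y(l)\le j\}$. We have $y\le z$ if and only if $\rk_y\ge\rk_z$ everywhere \cite[Theorem 2.1.5]{BB}.

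Given $\sigma\le\omega$ in $S_k$, we write
\[
d=\rk_\sigma-\rk_\omega\;.
\]
This is a non-negative function on the square $\{0,\ldots,k\}^2$, and it vanishes on the boundary. With $\chi$ denoting the truth value of a statement,
\begin{equation}\label{eq-step}
d(i,j)-d(i-1,j)=\chi(\sigma(i)\le j)-\chi(\omega(i)\le j)\;.
\end{equation}

All intervals below are intervals of integers. For $A=(i,a)$ and $B=(j,b)$ in $\{1,\ldots,k\}^2$, the \emph{box} they span is
\[
[A,B)=[i,j)\times[a,b)\;.
\]
It is empty unless $i<j$ and $a<b$. We denote its other two corners by $A'=(i,b)$ and $B'=(j,a)$. A box is \emph{free} if it is non-empty and contains no zero of $d$.

The points of $\tau\in S_k$ span $\binom k2-\ell(\tau)$ non-empty boxes, one for each transposition $t=(i\ j)$ with $\tau t>\tau$. Passing from $\tau$ to $\tau t$ replaces the points $A,B$ by $A',B'$. It lowers the rank function by $1$ on $[A,B)$ and does not change it elsewhere. Hence the box is free whenever $\sigma\le\tau<\tau t\le\omega$. Conversely, if $\tau=\sigma$ and the box is free, then $\sigma t\le\omega$.

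\section{Descents}

\subsection{Moving one permutation}

\begin{lemma}\label{lem-knuth}
Let $y,z\in S_n$ and $1<l<n$. Suppose that $z(l+1)<z(l-1)<z(l)$, and that $y(l-1),y(l),y(l+1)$ have colours $c,c,c'$ with $c\neq c'$. Then
\[
F_z(y)=\begin{cases} q\,F_{zs_l}(ys_l)& \text{if } c<c',\\ F_{zs_l}(ys_l)&\text{if } c>c'.\end{cases}
\]
\end{lemma}

\begin{proof}
Put $s=s_l$ and $t=s_{l-1}$. The transposition $yty^{-1}$ lies in $W_m$, so $F_v(yt)=-F_v(y)$ for every $v\in S_n$. By Proposition \ref{prop-kl}(1), it follows that
\begin{equation}\label{eq-vanish}
F_v(y)=0\quad\text{whenever } vt<v\;.
\end{equation}

Apply Proposition \ref{prop-kl}(3) to each $P_{uy,z}$, $u\in W_m$. For all $u$ we have $e=0$ if $c<c'$, and $e=1$ if $c>c'$. Summing with signs gives
\[
F_z(y)=q^{1-e}F_{zs}(ys)+q^eF_{zs}(y)-\sum_{v<zs,\ vs<v}\mu(v,zs)\,q^{(\ell(z)-\ell(v))/2}F_v(y)\;.
\]
In positions $l-1,l,l+1$, the permutations $z$, $zs$, $zst$ have the patterns $231$, $213$, $123$. Thus $zst<zs$, and $F_{zs}(y)=0$ by \eqref{eq-vanish}. Next, let $v$ occur in the sum with $\mu(v,zs)\ne0$. Since $vs<v$, we have $v\ne zst$. Proposition \ref{prop-kl}(2), applied to $zs$ and $t$, then forces $vt<v$, so $F_v(y)=0$. Only the first term remains.
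\end{proof}

\begin{proposition}\label{prop-one}
Let $\sigma\le\omega$ in $S_k$, and let $s=s_i$ satisfy $\omega s<\omega$ and $\sigma s>\sigma$. Then
\[
\hat P_{\sigma,\omega}=q^{\binom m2}\hat P_{\sigma s,\omega}\;.
\]
\end{proposition}

\begin{proof}
In positions $m(i-1)+1,\ldots,m(i+1)$, the word $\tilde\omega$ reads
\[
b_1\cdots b_m\,a_1\cdots a_m,\qquad\text{where } a_1<\cdots<a_m<b_1<\cdots<b_m\;.
\]
For $j=1,\ldots,m-1$ in turn, move $a_j$ to the left past $b_m,\ldots,b_{j+1}$. After these $\binom m2$ adjacent exchanges we reach a permutation $\tilde\omega g$ which reads
\[
b_1a_1\,b_2a_2\cdots b_ma_m
\]
in those positions. Each exchange has the form $b_{h-1}b_ha_j\mapsto b_{h-1}a_jb_h$.

Perform the same exchanges of positions on $\tilde\sigma$, and on $\widetilde{\sigma s}$. At each stage, the entries in the positions of the $b$'s have one colour $c$, and those in the positions of the $a$'s have another colour $c'$. Lemma \ref{lem-knuth} therefore applies to every exchange, with $c<c'$ for $\tilde\sigma$ and $c>c'$ for $\widetilde{\sigma s}$. We get
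\[
F_{\tilde\omega}(\tilde\sigma)=q^{\binom m2}F_{\tilde\omega g}(\tilde\sigma g),\qquad F_{\tilde\omega}(\widetilde{\sigma s})=F_{\tilde\omega g}(\widetilde{\sigma s}\,g)\;.
\]
Now $\widetilde{\sigma s}\,g$ is obtained from $\tilde\sigma g$ by exchanging, for each $j$, the two entries in the positions of $b_j$ and $a_j$. These $m$ exchanges take place at descents of $\tilde\omega g$. Hence $F_{\tilde\omega g}(\tilde\sigma g)=F_{\tilde\omega g}(\widetilde{\sigma s}\,g)$ by Proposition \ref{prop-kl}(1).
\end{proof}

\subsection{Moving both permutations}

The hypothesis of the next statement expresses the conditions $\omega s<\omega$ and $\sigma\not\le\omega s$ in terms of $d$.

\begin{proposition}\label{prop-both}
Let $\sigma\le\omega$ in $S_k$ and $s=s_i$. Suppose that $d(i,j)=0$ for some $j$ with $\omega(i+1)\le j<\omega(i)$. Then
\[
\sigma s<\sigma,\qquad P_{\sigma,\omega}=P_{\sigma s,\omega s},\qquad \hat P_{\sigma,\omega}=\hat P_{\sigma s,\omega s}\;.
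\]
\end{proposition}

\begin{proof}
By \eqref{eq-step},
\[
0=d(i-1,j)+\chi(\sigma(i)\le j),\qquad d(i+1,j)=\chi(\sigma(i+1)\le j)-1\;.
\]
As $d\ge0$, we obtain $d(i-1,j)=0$ and $\sigma(i+1)\le j<\sigma(i)$. In particular $\sigma s<\sigma$.

Fix $u\in W_m$ and start from $(y,z)=(u\tilde\sigma,\tilde\omega)$. Call a value \emph{small} if it is at most $mj$, and \emph{large} otherwise. The words $y$ and $z$ have equally many small entries in their first $m(i-1)$ positions. Both continue with $m$ large entries and then $m$ small ones. In both words at once, move these small entries past the large ones by $m^2$ adjacent exchanges.

When the exchange $s_l$ is made, the current pair $(y,z)$ satisfies $ys_l<y$, $zs_l<z$ and
\[
\rk_y(l,mj)=\rk_z(l,mj)<\rk_{zs_l}(l,mj)\;.
\]
So $y\not\le zs_l$, and the exchange preserves $P_{y,z}$ by Proposition \ref{prop-kl}(3). We conclude that $P_{u\tilde\sigma,\tilde\omega}=P_{u\widetilde{\sigma s},\widetilde{\omega s}}$. Summing over $u$ with signs gives the identity for $\hat P$. The identity for $P$ is its case $m=1$.
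\end{proof}

\section{Smoothness}

It remains to show that one of the two moves applies when $P_{\sigma,\omega}=1$. This is a question about $S_k$, in which $m$ plays no part.

\subsection{Free boxes}

\begin{lemma}\label{lem-free}
Suppose that $P_{\sigma,\omega}=1$.
\begin{enumerate}
\item No two points of $\omega$ span a free box.
\item If $C,A,B$ are points of $\sigma$ such that $[C,A)$ and $[A,B)$ are free, then at least one of $[C,A')$, $[C,B')$ is free. Here $A',B'$ are the other corners of $[A,B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau\in S_k$, let $\nu(\tau)$ be the number of ordered pairs of points of $\tau$ whose box contains a zero of $d=\rk_\sigma-\rk_\omega$. By Proposition \ref{prop-cp} and Section \ref{sec-boxes}, the points of $\sigma$ span exactly $\ell(\omega)-\ell(\sigma)$ free boxes. Therefore
\begin{equation}\label{eq-nu}
\nu(\sigma)=\binom k2-\ell(\omega)\ge\nu(\omega)\;.
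\end{equation}

We claim that $\nu(\tau)\le\nu(\tau t)$ whenever $t$ is a transposition and $\sigma\le\tau<\tau t\le\omega$. Let $t$ replace the points $A,B$ by $A',B'$. Since $[A,B)$ is free and $A',B'$ span only empty boxes, neither of these pairs is counted. For any other point $C$ of $\tau$,
\[
[C,A')\cap[C,B')=[C,A),\qquad [C,A')\cup[C,B')=[C,B)\setminus[A,B)\;.
\]
Thus a zero in $[C,A)$ lies in both of the new boxes $[C,A')$, $[C,B')$, and a zero in $[C,B)$ lies in at least one of them. So the two new boxes contribute at least as much to $\nu$ as the two old ones. The same holds for the boxes ending at $C$, because
\[
[A',C)\cap[B',C)=[B,C),\qquad [A',C)\cup[B',C)=[A,C)\setminus[A,B)\;.
\]
This proves the claim.

The Bruhat order is generated by the steps $\tau<\tau t$, so the claim and \eqref{eq-nu} show that $\nu$ is constant on $\{\tau:\sigma\le\tau\le\omega\}$. Equality in \eqref{eq-nu} is statement (1). If (2) failed, then in the step from $\sigma$ defined by $A,B$, the contribution of the boxes from $C$ to these two points would rise from $0$ to $2$. That step would increase $\nu$ strictly.
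\end{proof}

\subsection{Choosing a descent}

\begin{proposition}\label{prop-exists}
Suppose that $\sigma<\omega$ and $P_{\sigma,\omega}=1$. Then there is an index $i$ with $\omega(i)>\omega(i+1)$, such that either
\begin{enumerate}
\item[(a)] $\sigma(i)<\sigma(i+1)$, or
\item[(b)] $d(i,j)=0$ for some $j$ with $\omega(i+1)\le j<\omega(i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that there is no such $i$. Since $d\ne0$, free boxes exist. Among all free boxes, with arbitrary corners, choose
\[
R=[p,p')\times[a,b)
\]
with $b-a$ maximal and, subject to this, with $p'-p$ maximal. No single column of $R$ can be extended to a taller free box, so
\begin{equation}\label{eq-rows}
d(l,a-1)=d(l,b)=0\quad\text{for all } l\in[p,p')\;.
\end{equation}
Nor can $R$ be widened, so
\begin{equation}\label{eq-cols}
d(p-1,h)=d(p',h')=0\quad\text{for some } h,h'\in[a,b)\;.
\end{equation}

\emph{Step 1: both permutations decrease on $[p,p']$.}
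Since $d(p,h)>d(p-1,h)$, equation \eqref{eq-step} shows that $h\in[\sigma(p),\omega(p))$, and that $d(p,\cdot)$ is positive on this whole interval. Likewise $h'\in[\omega(p'),\sigma(p'))$, and $d(p'-1,\cdot)$ is positive on that interval. By \eqref{eq-rows}, neither interval contains $a-1$ or $b$. Hence
\[
a\le\sigma(p)\le h<\omega(p)\le b,\qquad a\le\omega(p')\le h'<\sigma(p')\le b\;.
\]

The sequence $\omega(p),\ldots,\omega(p')$ thus begins and ends in $[a,b]$. If it left $[a,b]$, we would have $\omega(i+1)\le j<\omega(i)$ for some $i\in[p,p')$ and $j\in\{a-1,b\}$, and (b) would hold by \eqref{eq-rows}. So it stays in $[a,b]$. An ascent in the sequence would now give two points of $\omega$ spanning a non-empty box inside $R$, contrary to Lemma \ref{lem-free}(1). Therefore $\omega$ decreases on $[p,p']$. Since (a) fails, so does $\sigma$, and we obtain
\begin{equation}\label{eq-order}
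a\le h'<\sigma(p')<\sigma(p)\le h<b\;.
\end{equation}

\emph{Step 2: a normalization.}
From here on we use only that $P_{\sigma,\omega}=1$, that $R$ is free, and \eqref{eq-rows}--\eqref{eq-order}. Suppose that two points of $\sigma$, both in positions $<p$ or both in positions $>p'$, span a free box. Replace $\sigma$ by $\sigma t\le\omega$, where $t$ is the corresponding transposition. This does not change $\sigma(p)$, $\sigma(p')$, or $d(l,\cdot)$ for $p-1\le l\le p'$. It preserves $P_{\sigma,\omega}=1$ by Proposition \ref{prop-cp}. As the length of $\sigma$ increases, we may repeat this until no such two points remain.

\emph{Step 3: the contradiction.}
Consider the following points of $\sigma$:
\[
C=(\sigma^{-1}(a),a),\quad A=(p,\sigma(p)),\quad E=(p',\sigma(p')),\quad B=(\sigma^{-1}(b),b)\;.
\]
We claim that $[C,A)$ is free. From $d(p,a)>d(p,a-1)$ we get $\sigma^{-1}(a)\le p$. Since $a<\sigma(p)$, the box is non-empty. Suppose that it contains a zero $(l,j)$ of $d$, and choose one with $j$ minimal. In $(l,p]\times[a,j]$, the number of points of $\sigma$ minus the number of points of $\omega$ is
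\[
d(p,j)-d(p,a-1)-d(l,j)+d(l,a-1)=d(p,j)+d(l,a-1)>0\;,
\]
as $(p,j)\in R$. So $\sigma$ has a point $D$ there. We have $D\ne A$ because $j<\sigma(p)$, and $D\ne C$ because $\sigma^{-1}(a)\le l$. Hence the position of $D$ lies strictly between $\sigma^{-1}(a)$ and $p$, and its value lies in $(a,j]$. By the minimality of $j$, the box $[C,D)\subseteq[C,A)$ is free. This contradicts Step 2 and proves the claim.

Conjugating $\sigma$ and $\omega$ by the longest element of $S_k$ rotates points and boxes by a half turn, and replaces $d(l,j)$ by $d(k-l,k-j)$. This preserves the assumptions of Step 2, while interchanging the roles of $p$ and $p'$, of $a$ and $b$, and of $h$ and $h'$. The claim therefore also shows that $[E,B)$ is free. In particular $\sigma^{-1}(b)>p'$. By \eqref{eq-order}, the box $[A,B)$ is non-empty and contained in $R\cup[E,B)$, so it is free as well.

On the other hand, $A'=(p,b)$ and $B'=(\sigma^{-1}(b),\sigma(p))$, so \eqref{eq-order} gives
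\[
(p-1,h)\in[C,A'),\qquad (p',h')\in[C,B')\;.
\]
By \eqref{eq-cols}, neither box is free. This contradicts Lemma \ref{lem-free}(2).
\end{proof}

\subsection{The monomial formula}

The main theorem of \cite{Gur} is the case of the following statement in which $\sigma_0$ avoids the pattern $213$.

\begin{theorem}\label{main-thm}
Let $\sigma_0\le\omega$ be permutations in $S_k$ with $P_{\sigma_0,\omega}=1$. Then
\[
\hat P^q_{r_m(\sigma),r_m(\omega)}=q^{\binom m2(\ell(\omega)-\ell(\sigma))}
\]
for all $\sigma_0\le\sigma\le\omega$ and all $m\ge1$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop-cp}, $P_{\sigma,\omega}=1$. We prove the formula for all pairs with this property, by induction on $2\ell(\omega)-\ell(\sigma)\ge0$. It is clear when $\sigma=\omega$. Otherwise, take $i$ as in Proposition \ref{prop-exists} and put $s=s_i$.

In case (a), $P_{\sigma s,\omega}=1$ by Proposition \ref{prop-kl}(1). Proposition \ref{prop-one} and the induction hypothesis give
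\[
\hat P_{\sigma,\omega}=q^{\binom m2}\hat P_{\sigma s,\omega}=q^{\binom m2}\,q^{\binom m2(\ell(\omega)-\ell(\sigma)-1)}\;.
\]

In case (b), Proposition \ref{prop-both} gives $P_{\sigma s,\omega s}=1$ and $\hat P_{\sigma,\omega}=\hat P_{\sigma s,\omega s}$. Both lengths drop by one, so their difference is unchanged, and the induction hypothesis for $(\sigma s,\omega s)$ gives the formula.
\end{proof}

\begin{corollary}
If the Schubert variety of $\omega\in S_k$ is smooth along the cell of $\sigma\le\omega$, then \eqref{eq-main} holds for all $m\geq1$. In particular, if the variety is smooth, then \eqref{eq-main} holds for every $\sigma\le\omega$.
\end{corollary}

\begin{proof}
Smoothness along that cell implies $P_{\sigma,\omega}=1$ \cite[Appendix]{KL}. Apply Theorem \ref{main-thm} with $\sigma_0=\sigma$.
\end{proof}

\end{document}
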